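\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\rl}{\mathrm{rl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}

\title{Reducible length and factorizations of random elements\\ of mapping class groups and $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of reducible mapping classes needed to write the $n$-th position of a nonelementary random walk grows linearly with $n$. Calegari and Maher had obtained a lower bound of order $n/\log n$ and asked whether there is a matching upper bound; the answer is therefore negative. More precisely, in every factorization with $o(n)$ factors, the product of the stretching factors of the pseudo-Anosov factors is at least $e^{Ln-o(n)}$, where $L$ is the Lyapunov exponent of the walk. We prove analogous statements for $\Out(F_N)$, and we show that random walks on acylindrically hyperbolic groups have positive drift in conjugation-invariant word metrics.

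All these results follow from one criterion. A factorization gives a planar diagram, in which planarity forces most of the random path to run along the axes of the factors. A contraction property then lifts this picture from a projection complex to Teichm\"uller space or outer space.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Consider a product of $n$ independent matrices, chosen uniformly in a finite symmetric generating set of $SL(N,\mathbb{Z})$. Its norm grows at a deterministic positive exponential rate, by theorems of Furstenberg--Kesten \cite{FK60} and Furstenberg \cite{Fur63}, and Guivarc'h \cite{Gui90} showed that its top eigenvalue grows at the same rate. This large eigenvalue disappears if one is allowed to factor the product. Indeed, for $N\ge 3$, every element of $SL(N,\mathbb{Z})$ is a product of a bounded number of elementary matrices \cite{CK83}, whose eigenvalues are all equal to $1$.

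We show in this paper that mapping class groups and $\Out(F_N)$ behave in the opposite way. To lower the exponential growth rate of the stretching factor of a random element by factoring it, one needs linearly many factors.

\paragraph*{Mapping class groups.} Let $S$ be a connected oriented surface of genus $g$ with $p$ punctures, where $3g+p\ge 5$. Let $\mu$ be a probability measure on $\Mod(S)$, and let $\Phi_n=s_1\dots s_n$ be the product of $n$ independent elements of law $\mu$. We call $\mu$ \emph{nonelementary} if the semigroup generated by its support contains two independent pseudo-Anosov elements. If $\mu$ has finite first moment for the Teichm\"uller metric, we write $L$ for the drift of the walk in this metric, also called its \emph{Lyapunov exponent}. The stretching factor of a pseudo-Anosov element $\Phi$ is denoted by $\lambda(\Phi)$. The analogue of Guivarc'h's theorem is the following.

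\begin{theo}[Dahmani--Horbez \cite{DH18}]\label{DH}
If $S$ is closed and $\mu$ is nonelementary with finite support, then $\frac1n\log\lambda(\Phi_n)$ converges almost surely to $L$.
\end{theo}

Baik, Choi and Kim \cite{BCK} later proved this under a first moment assumption.

The \emph{reducible length} $\rl(\Phi)$ is the least number of reducible mapping classes whose product is $\Phi$. It is finite, because twists and half-twists generate $\Mod(S)$, and it is invariant under conjugation. To our knowledge, the best lower bound available for random elements is the following one.

\begin{theo}[Calegari--Maher \cite{CM15}]\label{CM}
Let $\mu$ be symmetric and nonelementary, with finite support. For every $A>0$ there is $c>0$ such that $\rl(\Phi_n)\ge cn/\log n$ with probability at least $1-n^{-A}$, for all large $n$.
\end{theo}

Motivated by the construction of random area-preserving maps as limits of random braids, Calegari and Maher ask in \cite[Section 1.5]{CM15} whether there is an upper bound of the same order. They prove such an upper bound for stable commutator length. Our first result answers their question in the negative, and gives the true order of growth.

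\begin{theo}\label{main-rl}
Let $\mu$ be a nonelementary probability measure on $\Mod(S)$ with finite support. There is $c>0$ such that, with probability $1-O(e^{-cn})$, no power $\Phi_n^m$ with $m\ge1$ is a product of at most $cmn$ reducible or periodic mapping classes. In particular, $\frac1n\rl(\Phi_n)$ converges almost surely to a positive constant.
\end{theo}

Theorem \ref{CM} is proved with quasimorphisms, and this method cannot give Theorem \ref{main-rl}. Indeed, for the simple random walk on the mapping class group of a closed surface of genus at least $3$, the stable commutator length of $\Phi_n$ is typically $O(n/\log n)$ \cite{CM15}. By Bavard duality, the same bound holds for all homogeneous quasimorphisms of defect at most $1$ simultaneously.

Theorem \ref{main-rl} is the qualitative form of a sharp statement, in which arbitrary factors are allowed.

\begin{theo}\label{main-mod}
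Let $\mu$ be a nonelementary probability measure on $\Mod(S)$ with finite first moment for the Teichm\"uller metric. For every $\epsilon>0$ there is $c>0$ such that the following holds almost surely for all large $n$. For every $m\ge 1$ and every factorization $\Phi_n^m=g_1\dots g_k$ in $\Mod(S)$ with $k\le cmn$, one has
$$\sum_{i\,:\,g_i\text{ pseudo-Anosov}}\log\lambda(g_i)\ \ge\ (L-\epsilon)mn.$$
\end{theo}

The case $k=m=1$ is the lower bound in Theorem \ref{DH}, so the constant $L$ is optimal. The linear range for $k$ is optimal too: if $\mu$ has finite support, then $\Phi_n$ is a product of $O(n)$ twists and half-twists.

\paragraph*{$\Out(F_N)$.} Let $N\ge3$. A measure on $\Out(F_N)$ is \emph{nonelementary} if the semigroup generated by its support contains two independent fully irreducible elements. We now write $L$ for the drift in the Lipschitz metric on outer space. The analogue of Theorem \ref{DH}, also proved in \cite{DH18}, says that $\frac1n\log\lambda(\Phi_n^{-1})$ converges to $L$.

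\begin{theo}\label{main-out}
Let $\mu$ be a nonelementary probability measure on $\Out(F_N)$ with finite first moment for the Lipschitz metric.
\begin{enumerate}
\item There is $c>0$ such that almost surely, for all large $n$ and all $m\ge1$, every factorization of $\Phi_n^m$ with at most $cmn$ factors has a fully irreducible factor.
\item Assume that the semigroup generated by the support of $\mu$ contains an atoroidal fully irreducible element. For every $\epsilon>0$ there is $c>0$ such that almost surely, for all large $n$ and all $m\ge 1$, every factorization $\Phi_n^m=g_1\dots g_k$ with $k\le cmn$ satisfies
$$\sum_{i\,:\,g_i\text{ fully irreducible}}\log\lambda(g_i^{-1})\ \ge\ (L-\epsilon)mn.$$
\end{enumerate}
\end{theo}

\paragraph*{Conjugation-invariant word metrics.} If $\mathcal{S}$ is a finite set that normally generates a group $G$, let $\|g\|$ be the least number of conjugates of elements of $\mathcal{S}^{\pm1}$ whose product is $g$. In a free group, this norm counts the unmatched letters in an optimal noncrossing matching of a word \cite{BGKM}. Gadgil and Krishnapur \cite{GK} proved that it is linear for random words. We extend their result as follows.

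\begin{cor}\label{main-ah}
Let $G$ be an acylindrically hyperbolic group, and let $\mu$ be a probability measure whose support is finite and generates $G$ as a semigroup. For every norm $\|\cdot\|$ as above, $\frac1n\|\Phi_n\|$ converges almost surely to a positive constant.
\end{cor}

\paragraph*{Strategy of proofs.} The proof of Theorem \ref{DH} has two parts. In the curve graph, the axis of $\Phi_n$ follows the random path. Since this path crosses many contracting segments, the same must be true in Teichm\"uller space. We keep this \emph{lifting argument} of Dahmani and Horbez, but we have to apply it to the axes of factors $g_i$ that are not random at all.

We work in the projection complex of Bestvina--Bromberg--Fujiwara \cite{BBF} associated with one pseudo-Anosov element. Its standard paths \cite{BBFS} form triangles that are exact tripods outside a bounded part. A factorization determines a disc with $k$ holes, with the random path on its outer boundary and the axes of the factors on its inner boundaries. Filling each triangle of a triangulation with a tripod cuts this surface into bands, in the manner of Culler \cite{Cul81}. The tripods are exact, so no error accumulates along a band, however many triangles it crosses.

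A band going from the outer boundary to itself records a repetition in the random path. Each repetition is unlikely, as in the matching estimates of \cite{CM15}. Moreover the bands do not cross, so there are only exponentially many patterns of repetitions. This use of planarity is the one made for free groups in \cite{GK}. It is what separates reducible length from commutator length, for which bands may cross. We conclude that almost all of the random path is carried to the axes of the factors, and the lifting argument converts this into a bound on their stretching factors.

\paragraph*{Structure of the paper.} Section \ref{sec1} collects what we need about projection complexes and random walks on them. The general criterion, Theorem \ref{gen}, is stated and proved in Section \ref{sec2}, together with Corollary \ref{main-ah}. Its contraction hypothesis is verified for Teichm\"uller space in Section \ref{sec3}, and for outer space in Section \ref{sec4}.

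\section{Random walks on projection complexes}\label{sec1}

\subsection{Random walks on groups: background and notation}

Let $G$ be a countable group and let $\mu$ be a probability measure on $G$. We write $\Gamma_\mu$ for the semigroup generated by the support of $\mu$, and $\Phi_n=s_1\dots s_n$ for the random walk.

An \emph{invariant distance} on $G$ is a left-invariant function $d:G\times G\to[0,+\infty)$ that vanishes on the diagonal and satisfies the triangle inequality. It need not be symmetric or separate points. The \emph{translation length} of $g\in G$ is $\tau_d(g):=\lim\frac1m d(1,g^m)$. It also equals $\lim\frac1m d(x,g^mx)$ for every $x\in G$. We say that $\mu$ has \emph{finite first moment} for $d$ if $d(1,s_1)$ is integrable. By Kingman's theorem, $\frac1n d(1,\Phi_n)$ then converges, almost surely and in $L^1$, to a constant called the \emph{drift}.

\subsection{Background on projection complexes}

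Let $G$ act by isometries on a geodesic Gromov hyperbolic space $X$ with basepoint $o$. We write $d_X(x,y)$ for the distance from $xo$ to $yo$; this is an invariant distance on $G$. A loxodromic element $f$ is \emph{WPD} if for every $R>0$ there is $m$ such that only finitely many elements of $G$ move both $o$ and $f^mo$ by at most $R$. The stabilizer $E=E(f)$ of the pair of fixed points of $f$ in $\partial X$ then contains $\langle f\rangle$ with finite index \cite{BF02,DGO}. We fix such an $f$ and assume that $E\ne G$.

Choose a word metric on $E$ and transport it to all left cosets of $E$. We denote it by $\dist$; diameters of subsets of a coset refer to this metric. For a coset $U$ and $x\in G$, let $\pi_U(x)$ be the finite nonempty set of those $u\in U$ that minimize $d_X(x,u)$. For a coset $V\neq U$, let $\pi_U(V):=\bigcup_{x\in V}\pi_U(x)$.

These projections satisfy the axioms of \cite{BBF}; see also \cite[Sections 4.5 and 6.1]{DGO}. We use them in the strengthened form given in \cite[Theorem 4.1]{BBFS}, together with the description of standard paths in \cite[Sections 2 and 3]{BBFS}.

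\begin{prop}[Bestvina--Bromberg--Fujiwara--Sisto]\label{bbfs}
There is $\theta>0$ such that $\diam\,\pi_U(V)\le\theta$ for all $U\ne V$, and there is a $G$-invariant family of symmetric functions $\delta_U(V,W)\ge0$, defined for $V,W\ne U$, with the following properties. Each $\delta_U$ satisfies the triangle inequality, is at most $\theta$ on the diagonal, and differs from $\diam(\pi_U(V)\cup\pi_U(W))$ by at most $\theta$. In addition,
\begin{equation}\label{behr}
\delta_U(V,W)>\theta\ \Longrightarrow\ \delta_V(U,W)\le\theta .
\end{equation}
For every $K\ge3\theta$, the set $[V,W]:=\{V,W\}\cup\{U\mid\delta_U(V,W)>K\}$ is finite. It carries a $G$-invariant total order from $V$ to $W$, which is reversed when $V$ and $W$ are exchanged, such that:
\begin{itemize}
\item[$(i)$] if $U\le U'$ in $[V,W]$, then the interval from $U$ to $U'$ is the ordered set $[U,U']$;
\item[$(ii)$] for every coset $Z$, at most two elements of $[V,W]$ lie outside $[V,Z]\cup[Z,W]$;
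\item[$(iii)$] the graph $\mathcal{P}$ with vertex set $G/E$, in which distinct cosets $V,W$ are adjacent when $[V,W]=\{V,W\}$, is Gromov hyperbolic, and the sets $[V,W]$ are uniformly quasigeodesic edge paths in $\mathcal{P}$.
\end{itemize}
\end{prop}

The graph $\mathcal{P}$ is the \emph{projection complex}, and $[V,W]$ is the \emph{standard path} from $V$ to $W$. We write $\ell(V,W)$ for its number of edges, and $\bar\alpha$ for the reverse of a path $\alpha$. All subpaths are oriented, and begin and end at vertices. By $(i)$, we have $\delta_{U_1}(U_0,U_2)>K$ whenever $U_0<U_1<U_2$ in a standard path. The statements of this section hold for every $K\geq 3\theta$.

\begin{lemma}\textbf{(Tripods)}\label{tripod}
Let $V_1,V_2,V_3$ be cosets, and let $\alpha_i$ be the longest common initial subpath of the two standard paths from $V_i$ to the other two cosets. Then $[V_i,V_j]=\alpha_i\,\beta_{ij}\,\bar\alpha_j$, where $\beta_{ij}$ has at most three edges.
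\end{lemma}

\begin{proof}
Let $\{i,j,k\}=\{1,2,3\}$. By $(i)$, a vertex common to $[V_i,V_j]$ and $[V_i,V_k]$ lies on $\alpha_i$. By $(ii)$, at most two vertices of $[V_i,V_j]$ therefore lie outside $\alpha_i\cup\alpha_j$. It remains to see that $\alpha_i$ and $\alpha_j$ share no edge. Suppose they share an edge whose endpoints satisfy $U<U'$ in $[V_i,V_j]$. Then $U'$ precedes $U$ in $[V_k,V_i]$, and follows $U$ in $[V_k,V_j]$. By $(i)$, the path $[V_k,U]$ would both contain $U'$ and miss it.
\end{proof}

In particular, $\ell+3$ satisfies the triangle inequality.

For each $g\in G$, fix a coset $V_g$ that minimizes $\ell(V,gV)$, and let $Q_g:=[V_g,gV_g]$. If $Q_g$ has at least seven edges, the \emph{core} of $g$ is the subpath obtained by removing its first three and its last three edges. Otherwise the core of $g$ is empty.

\begin{lemma}\textbf{(Cores)}\label{core}
If $g$ has a nonempty core $C$, then for all $m\ge1$, the paths $C,gC,\dots,g^{m-1}C$ are edge-disjoint subpaths of $[V_g,g^mV_g]$, and appear in this order.
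\end{lemma}

\begin{proof}
Write $V=V_g$ and $Q=Q_g$. The paths $[V,gV]$ and $[V,g^{-1}V]$ have different first edges. Otherwise, the second vertex $V'$ of $Q$ would be sent by $g$ to the next-to-last one, giving $\ell(V',gV')=\ell(V,gV)-2$.

We prove the lemma by induction, together with the statement that $[V,g^mV]$ ends with the path obtained from $g^{m-1}Q$ by removing its first three edges. Both are clear for $m=1$. If they hold for $m$, then $[g^mV,V]$ and $g^mQ$ have different first edges. By Lemma \ref{tripod}, the path $[V,g^{m+1}V]$ begins with all but the last three edges of $[V,g^mV]$, and then ends with all but the first three edges of $g^mQ$. Both statements follow for $m+1$.
\end{proof}

\subsection{The random walk makes progress in the projection complex}

\begin{prop}\textbf{(Positive drift)}\label{drift}
Assume that $f\in\Gamma_\mu$, that $\Gamma_\mu\not\subseteq E$, and that $\ell(E,s_1E)$ is integrable. Then $\frac1n\ell(E,\Phi_nE)$ converges almost surely and in $L^1$ to a constant $a>0$. Moreover, $\sup_g\mu^{*n}(g)$ decays exponentially with $n$.
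\end{prop}

\begin{proof}
Consider cosets $U_0,\dots,U_m$, with $U_i\ne U_{i+1}$, such that $\delta_{U_i}(U_{i-1},U_{i+1})>K+2\theta$ for $0<i<m$. An induction using \eqref{behr} gives $U_i\neq U_0$ and $\delta_{U_i}(U_0,U_{i-1})\le\theta$ for all $i>0$. The same holds starting from any other index, in either direction. Hence the $U_i$ are distinct vertices of $[U_0,U_m]$.

Choose $h\in\Gamma_\mu\smallsetminus E$, and let $g_1:=f^jh$ and $g_2:=f^{2j}h$. For $j$ large, the projections to $E$ of $h^{-1}E$, $f^jhE$ and $f^{2j}hE$ are pairwise far apart, and so are those of $f^{-j}h^{-1}E$ and $f^{-2j}h^{-1}E$. The previous paragraph applies to the sequences $(g_i^mE)_{m\in\mathbb{Z}}$, so $g_1$ and $g_2$ are loxodromic on $\mathcal{P}$. It also applies to the sequence obtained by joining any two of the four rays $(g_i^{\pm m}E)_{m\ge0}$ at $E$, except that the two negative rays must be joined at their common vertex $h^{-1}E$. Thus standard paths between far points of two different rays pass through $E$ or $h^{-1}E$, and the four limit points are distinct.

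So $\Gamma_\mu$ contains two independent loxodromic isometries of $\mathcal{P}$. By \cite[Theorem 1.2]{MT18}, the walk has positive drift in $\mathcal{P}$. Kingman's theorem, applied to $\ell+3$, gives the first assertion. The group generated by the support of $\mu$ contains a nonabelian free group. Convolution by $\mu$ on $\ell^2(G)$ therefore has spectral radius less than $1$ \cite{DG73}, which gives the second assertion.
\end{proof}

\section{Factorizations of random elements: abstract setting}\label{sec2}

We keep the notation $G,X,f,E$ of Section \ref{sec1}. The following definition isolates the property that allows us to lift information from $X$ to another distance.

\begin{de}\textbf{(Contraction)}\label{contr}
Let $d$ be an invariant distance on $G$. We say that $f$ is \emph{$d$-contracting} if there is $D>0$ such that for all $x,y\in G$, all $p\in\pi_E(x)$ and all $q\in\pi_E(y)$ with $\dist(p,q)\ge D$, one has
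$$d(x,q)+d(q,y)\le d(x,y)+D.$$
\end{de}

Here the projections are computed in $X$, while the inequality concerns $d$. Since $Eo$ is quasiconvex and $X$ is hyperbolic, $f$ is always $d_X$-contracting.

\begin{theo}\label{gen}
Let $G$ be a countable group acting on a geodesic Gromov hyperbolic space $X$, and let $\mu$ be a probability measure on $G$. Assume that $\Gamma_\mu$ contains a loxodromic WPD element $f$ and is not contained in $E(f)$. Let $d$ be an invariant distance such that $f$ is $d$-contracting. Assume that $\mu$ has finite first moment for $d$ and for $d_X$, and let $L$ be the drift for $d$.

Then for every $\epsilon>0$ there is $c>0$ such that the following property holds almost surely for all large $n$:
\begin{itemize}
\item[$(*)$] for every $m\ge1$ and every factorization $\Phi_n^m=g_1\dots g_k$ in $G$ with $k\le cmn$,
$$\sum_{i\,:\,g_i\text{ loxodromic on }X}\tau_d(g_i)\ \ge\ (L-\epsilon)mn.$$
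\end{itemize}
If $\mu$ has finite support, then $(*)$ fails with probability $O(e^{-cn})$. Finally, the drift for $d_X$ is positive.
\end{theo}

\begin{rk}\label{rk-qual}
One may always take $d=d_X$ and $\epsilon=L/2$. Property $(*)$ then implies that every factorization of $\Phi_n^m$ with at most $cmn$ factors has a loxodromic factor.
\end{rk}

\begin{proof}[Proof of Corollary \ref{main-ah}]
The group $G$ has a nonelementary acylindrical action on a hyperbolic space $X$, and all its loxodromic elements are WPD \cite{Osi16}. Apply Theorem \ref{gen} with $d=d_X$ and $\epsilon=L/2$. If $\tau_0>0$ bounds the translation lengths of the elements of $\mathcal{S}$, then almost surely $\|\Phi_n\|\ge\min\{c,L/2\tau_0\}\,n$ for large $n$. The limit exists by Kingman's theorem.
\end{proof}

The rest of the section is devoted to the proof of Theorem \ref{gen}, whose hypotheses are now in force. Sections \ref{sec-lift} and \ref{sec-diag} are deterministic, and the probabilistic estimates are in Section \ref{sec-blocks}.

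\subsection{Lifting standard paths}\label{sec-lift}

A \emph{gate} of an oriented edge $(U,U')$ of $\mathcal{P}$ is an element of $\pi_U(U')\subseteq G$. Translates of gates are gates of the translated edges. The number of gates of an edge is at most a constant $B$, since $\diam\,\pi_U(U')\le\theta$.

\begin{lemma}\textbf{(Distances add up along gates)}\label{chain}
There is $D_1>0$ such that the following holds for all sufficiently large $K$. Let $U_0<\dots<U_m$ be vertices of a standard path, and let $x_i\in U_i$. Assume that for $0<i<m$, the element $x_i$ is a gate of the edge of the path that leaves $U_i$. Then
$$d(x_0,x_m)\ \ge\ \sum_{i=0}^{m-1}d(x_i,x_{i+1})-(m-1)D_1,$$
and the same holds for $d_X$. Moreover, $\ell(xE,yE)\le d_X(x,y)+1$ for all $x,y\in G$.
\end{lemma}

\begin{proof}
Let $D$ be a constant as in Definition \ref{contr} for both $d$ and $d_X$. Let $D'$ bound $d(u,v)$ and $d_X(u,v)$ for all $u,v$ in a common coset with $\dist(u,v)\le2\theta$. We set $D_1:=D+2D'$ and take $K\ge D+3\theta$.

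By induction, it is enough to treat the case $m=2$. Let $p\in\pi_{U_1}(x_0)$ and $q\in\pi_{U_1}(x_2)$. Since $\delta_{U_1}(U_0,U_2)>K$, we have $\dist(p,q)\ge K-3\theta\geq D$. Hence $d(x_0,q)+d(q,x_2)\le d(x_0,x_2)+D$. Let $U'$ be the successor of $U_1$ on the path. Either $U'=U_2$, or $U_1<U'<U_2$ and \eqref{behr} gives $\delta_{U_1}(U',U_2)\le\theta$. In both cases $\dist(x_1,q)\le2\theta$, and the inequality follows.

For the last assertion, apply this to all the vertices $U_0,\dots,U_m$ of $[xE,yE]$, with $x_0=x$ and $x_m=y$. We may assume $m\geq2$. For $i\le m-2$, a point $p\in\pi_{U_{i+1}}(x_i)$ satisfies $\dist(p,x_{i+1})\ge K-3\theta$. As $p$ is a nearest point, $d_X(p,x_{i+1})\le 2d_X(x_i,x_{i+1})$. The orbit map of $E$ is a quasi-isometric embedding, so for $K$ large we get $d_X(x_i,x_{i+1})\ge D_1+1$. Therefore $d_X(x,y)\ge m-1$.
\end{proof}

We fix $K$ as in Lemma \ref{chain} from now on. Then $\ell(E,s_1E)$ is integrable, so Proposition \ref{drift} applies and provides $a>0$. The drift for $d_X$ is at least $a$, which proves the last assertion of Theorem \ref{gen}.

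\begin{lemma}\textbf{(Lifting to the axis of a factor)}\label{axis}
An element $g$ with nonempty core is loxodromic on $X$. Let $I_1,\dots,I_s$ be subpaths of its core, each with at least two edges, such that any two share at most one edge. Let $p_j$ and $q_j$ be gates of the first and last edges of $I_j$. Then
$$\tau_d(g)\ \ge\ \sum_{j=1}^s\big(d(p_j,q_j)-3D_1\big).$$
\end{lemma}

\begin{proof}
Let $x\in V_g$. By Lemmas \ref{core} and \ref{chain}, we have $d_X(x,g^mx)\ge m-1$, so $g$ is loxodromic.

No $I_j$ contains another one, so we may number them in their order along the core. When the last edge of $I_j$ is the first edge of $I_{j+1}$, we replace $p_{j+1}$ by $q_j$ and list this gate only once. This lowers $d(p_{j+1},q_{j+1})$ by at most $D_1$. By Lemma \ref{core}, Lemma \ref{chain} applies in $[V_g,g^mV_g]$ to the sequence formed by $x$, the gates $g^ip_1,g^iq_1,\dots,g^ip_s,g^iq_s$ for $i=0,\dots,m-1$, and $g^mx$. It gives $d(x,g^mx)\ge m\sum_j(d(p_j,q_j)-3D_1)$. Divide by $m$ and let $m$ tend to infinity.
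\end{proof}

\subsection{The planar diagram of a factorization}\label{sec-diag}

In the next statement, the paths $P_j$ and $Q_{g_i}$ are regarded as pairwise disjoint abstract intervals, even when their images in $\mathcal{P}$ meet.

\begin{prop}\label{diagram}
Let $h_1\dots h_s=g_1\dots g_k$ in $G$, with $s,k\ge1$, and let $P_j:=[E,h_jE]$. One can declare at most $12(s+3k)$ vertices of the paths $P_j$ to be \emph{singular}, and give every subpath $I$ of a path $P_j$ without singular vertex a \emph{partner} $I^*$, which is a subpath of some $Q_{g_i}$ or of some $\bar P_{j'}$, so that:
\begin{itemize}
\item[$(a)$] as an oriented path of $\mathcal{P}$, $I^*$ is a $G$-translate of $I$;
\item[$(b)$] $I^*$ and $J^*$ have as many common edges as $I$ and $J$;
\item[$(c)$] $I$ and $I^*$ are disjoint;
\item[$(d)$] say that $j$ and $j'$ are \emph{joined} if a subpath of one of $P_j,P_{j'}$ has its partner in the other. Then there are no $j_1<j_2<j_3<j_4$ with $j_1$ joined to $j_3$ and $j_2$ joined to $j_4$.
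\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma$ be a disc with $k$ holes. Its fundamental group is free on loops $c_1,\dots,c_k$ around the holes, whose product is the outer boundary. We map it to $G$ by sending $c_i$ to $g_i$. Mark $s$ points on the outer boundary and one point on each inner boundary.

The group $\pi_1(\Sigma)$ acts freely on the lifts of the marked points to the universal cover, so we can map these lifts equivariantly to $G/E$ as follows. On the lift of the outer boundary that is invariant under $c_1\dots c_k$, successive marked points are sent to $E,h_1E,h_1h_2E,\dots$. On the lift of the $i$-th inner boundary that is invariant under $c_i$, one marked point is sent to $V_{g_i}$.

Triangulate $\Sigma$ with the marked points as vertices, allowing loops and multiple edges. Counting the Euler characteristic shows that there are $s+3k-2$ triangles. In the interior of each edge of the lifted triangulation, choose a closed arc, possibly reduced to a point, and identify it with the standard path between the images of the endpoints. We do this equivariantly. With its boundary orientation, $\partial\Sigma$ then reads translates of $P_1,\dots,P_s$ on the outer component, and a translate of $\bar Q_{g_i}$ on the $i$-th inner component.

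In each triangle, Lemma \ref{tripod} writes the three sides as $\alpha_i\beta_{ij}\bar\alpha_j$. The points of the three closed paths $\beta_{ij}$ are called \emph{loose} in this triangle; at most $12$ of them are vertices. Every other point of the three standard paths lies in one $\alpha_i$, and has a copy on the other side at the $i$-th corner. Join the two copies by an arc around this corner, using pairwise disjoint arcs. The arcs from all the triangles concatenate into disjoint \emph{leaves} in $\Sigma$. In the universal cover, each leaf corresponds to a single point of $\mathcal{P}$.

Follow the leaf issued from a vertex of some $P_j$. It meets the edges of the triangulation only at vertices of standard paths. These are finite in number, and the leaf cannot pass twice through the same point since it starts on the boundary. So either it ends at another point of $\partial\Sigma$, or it stops at a vertex that is loose in the triangle it is about to enter. In the second case we call the initial vertex singular. Leaves are disjoint, so there are at most $12(s+3k)$ singular vertices.

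A subpath of a side of a triangle with no loose vertex is disjoint from the corresponding $\beta_{ij}$, so all of it is carried around the same corner. Hence, if $I$ has no singular vertex, the leaves issued from $I$ cross the same sequence of triangles. They end on a subpath $I^*$ of a single boundary edge. The resulting map $I\to I^*$ is an isometry, and it reverses the boundary orientation because $\Sigma$ is oriented. This gives $(a)$.

The map sending one end of a leaf to the other is injective, which gives $(b)$. It has no fixed point, whereas an orientation-reversing isometry between two intersecting subintervals of an interval has one. This gives $(c)$. Finally, the leaves are disjoint arcs in a disc, which gives $(d)$.
\end{proof}

\subsection{Typical sample paths have few planar repetitions}\label{sec-blocks}

Fix $\eta\in(0,1)$ and an integer $r\ge1$. Let $t$ be a large integer, and let $T:=(2r+1)t$. A \emph{block} is a sequence of $T$ consecutive increments of the walk. We group them into $2r+1$ independent \emph{pieces} $x_0,\dots,x_{2r}\in G$ of law $\mu^{*t}$, and we set
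$$u_i:=x_0\dots x_{i-1},\qquad V_i:=u_iE,\qquad h:=u_{2r+1},\qquad P:=[V_0,V_{2r+1}]=[E,hE].$$

For $x\notin E$, the \emph{middle edge} of $[E,xE]$ is its edge of rank $\lceil\ell(E,xE)/2\rceil$. We fix a gate $\gamma(x)$ of this edge, and we put $\gamma(x):=1$ for $x\in E$. For $0\le i\le r$, let $p_i:=u_{2i}\gamma(x_{2i})$. When $V_{2i}\neq V_{2i+1}$, this is a gate of the middle edge $e_i$ of $[V_{2i},V_{2i+1}]$. The \emph{displacements} of the block are the elements
\begin{equation}\label{disp}
z_i:=p_{i-1}^{-1}p_i=\gamma(x_{2i-2})^{-1}\,x_{2i-2}\,x_{2i-1}\,\gamma(x_{2i}),\qquad 1\le i\le r.
\end{equation}

Given a standard path $R$, let $\Delta(R)$ be the set of all elements $p^{-1}q$, where $p$ and $q$ are gates of edges of $\bar R$. This set does not change when $R$ is translated. If $R$ has at most $2aT$ edges, then $\Delta(R)$ has at most $(2aBT)^2$ elements. We say that the block \emph{repeats} $R$ if one of its displacements lies in $\Delta(R)$.

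Once all pieces other than $x_{2i-1}$ are given, the value of $z_i$ determines $x_{2i-1}$, by \eqref{disp}. Hence, for every fixed $R$ with at most $2aT$ edges,
\begin{equation}\label{qt}
\mathbb{P}(\text{the block repeats }R)\ \le\ q_t:=r(2aBT)^2\sup_g\mu^{*t}(g).
\end{equation}
By Proposition \ref{drift}, $q_t$ tends to $0$ as $t$ tends to infinity.

\begin{de}\textbf{(Regular blocks)}
A block is \emph{regular} if:
\begin{itemize}
\item[$(R1)$] $|\ell(V_i,V_j)-a(j-i)t|\le at/100$ for all $0\le i<j\le2r+1$;
\item[$(R2)$] $d(1,x_i)\le(L+1)t$ for all $i$, and $d(1,h)\ge(L-\eta)T$;
\item[$(R3)$] $z_i\notin\Delta([V_0,V_{2i-1}])\cup\Delta([V_{2i},V_{2r+1}])$ for all $1\le i\le r$.
\end{itemize}
\end{de}

\begin{lemma}\label{regular}
As $t$ tends to infinity, both $\mathbb{P}(\text{irregular})$ and $\frac1T\mathbb{E}\big[\ell(E,hE)\mathbf{1}_{\text{irregular}}\big]$ tend to $0$.
\end{lemma}

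\begin{proof}
Conditions $(R1)$ and $(R2)$ involve a fixed number of products of increments. They hold with probability tending to $1$, by Proposition \ref{drift} and the definition of $L$. The two sets in $(R3)$ are determined by the pieces other than $x_{2i-1}$, and under $(R1)$ both paths have at most $2aT$ edges. As in \eqref{qt}, the probability that $(R1)$ holds and $(R3)$ fails is at most $2q_t$. The second limit follows because $\frac1T\ell(E,hE)$ converges in $L^1$, and so is uniformly integrable.
\end{proof}

\begin{lemma}\textbf{(Links)}\label{links}
Let $t$ be large and consider a regular block. The edges $e_0,\dots,e_r$ lie on $P$ in this order. For $1\le i\le r$, call the subpath of $P$ with first edge $e_{i-1}$ and last edge $e_i$ the $i$-th \emph{link}, and call $d(p_{i-1},p_i)$ its \emph{weight}. Set $\Lambda:=4(L+1)t$. Then:
\begin{enumerate}
\item every link has at least $at$ edges, two links share at most one edge, and every vertex or edge of $P$ lies in at most two links;
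\item every weight is at most $\Lambda$, and the sum of the weights is at least $(L-\eta)T-\Lambda$;
\item no link is a translate of a subpath of $\bar P$ that is disjoint from it.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{tripod} to $V_i,V_j,V_k$ with $i<j<k$. By $(R1)$, the leg of the tripod at $V_j$ has at most $\frac12(\frac{3at}{100}+3)$ edges. For $t$ large, $[V_i,V_k]$ therefore begins with all but at most $at/50$ edges of $[V_i,V_j]$, and ends with all but at most $at/50$ edges of $[V_j,V_k]$.

The edge $e_i$ is at distance at least $2at/5$ from both ends of $[V_{2i},V_{2i+1}]$. Applying the previous observation twice shows that $e_i$ lies on $[V_0,V_{2i+1}]$ and on $P$, and that these two paths agree up to $e_i$. Symmetrically, $P$ agrees with $[V_{2i},V_{2r+1}]$ from $e_i$ onwards. The rank of $e_i$ in $P$ is then within $at/10$ of $(2i+\frac12)at$. This proves that the edges are in order, and gives the first assertion.

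By Lemma \ref{chain}, $d(1,\gamma(x))+d(\gamma(x),x)\le d(1,x)+D_1$ for each piece $x$. By \eqref{disp} and $(R2)$, every weight is at most $3(L+1)t+2D_1\le\Lambda$. By the triangle inequality, the sum of the weights is at least $d(1,h)-d(1,p_0)-d(p_r,h)\ge(L-\eta)T-\Lambda$.

A subpath of $P$ disjoint from the $i$-th link lies before $e_{i-1}$ or after $e_i$. It is thus contained in $[V_0,V_{2i-1}]$ or in $[V_{2i},V_{2r+1}]$. If the link were a translate of its reverse, then $z_i$ would violate $(R3)$.
\end{proof}

Now consider $M$ consecutive blocks, with products $h_1,\dots,h_M$ and paths $P_j:=[E,h_jE]$. A \emph{planar pattern} is a set $J\subseteq\{1,\dots,M\}$ together with a map $\varphi:J\to\{1,\dots,M\}\smallsetminus J$ that is either nonincreasing or noncrossing. Here \emph{noncrossing} means that no two of the pairs $\{j,\varphi(j)\}$ have the form $\{j_1,j_3\}$ and $\{j_2,j_4\}$ with $j_1<j_2<j_3<j_4$. The pattern is \emph{realized} if, for every $j\in J$, the path $P_{\varphi(j)}$ has at most $2aT$ edges and the $j$-th block repeats it.

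\begin{lemma}\label{patterns}
If $t$ is large enough, then for all $M$, the probability that some planar pattern with $|J|\ge\eta M/20$ is realized is at most $e^{-M}$.
\end{lemma}

\begin{proof}
There are $2^M$ choices for $J$. A nonincreasing map is determined by the multiset of its values, for which there are at most $4^M$ choices.

To encode a noncrossing map, view each pair $\{j,\varphi(j)\}$ as an arc. For $i=1,\dots,M$ in turn, write a closing bracket for each arc with right endpoint $i$, then an opening bracket for each arc with left endpoint $i$, then a separator. This word has length at most $3M$, so there are at most $4^{3M}$ possibilities. It determines the arcs, because they do not cross. Together with $J$ it determines $\varphi$, because each element of $J$ lies on exactly one arc. Altogether there are at most $200^M$ planar patterns.

Fix one of them, and condition on the blocks whose index is not in $J$. The remaining blocks are independent, so by \eqref{qt} the pattern is realized with probability at most $q_t^{|J|}$. It suffices to take $t$ so large that $200\,q_t^{\eta/20}\le e^{-1}$.
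\end{proof}

\subsection{End of the proof of the criterion}

\begin{proof}[Proof of Theorem \ref{gen}]
We may assume $\epsilon<L$, since otherwise there is nothing to prove. Choose $\eta<\epsilon$ small, then $r$ large, and then $t$ large, so that
\begin{equation}\label{choice}
(1-\eta)(L-\eta)-(L+1)\Big(\frac{266}{r}+14\eta\Big)-\frac{3D_1}{t}\ \ge\ L-\frac\epsilon2 .
\end{equation}
We also take $t$ so large that Lemmas \ref{links} and \ref{patterns} apply, that $at\geq 3$, and that the two quantities in Lemma \ref{regular} are less than $\eta/2$ and $\eta a/2$ respectively.

Given $n$, let $M:=\lfloor n/T\rfloor$. Write $\Phi_n=h_1\dots h_Mh_{M+1}$, where $h_1,\dots,h_M$ come from the first $M$ blocks and $h_{M+1}$ is the product of the remaining increments. We count the index $M+1$ as irregular.

\medskip
\noindent\textbf{Claim.} Almost surely, for all large $n$:
\begin{itemize}
\item[$(i)$] at most $\eta M$ of the first $M$ blocks are irregular;
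\item[$(ii)$] the paths $P_j=[E,h_jE]$ with $j\le M+1$ irregular have at most $\eta aTM$ edges in total;
\item[$(iii)$] no planar pattern with $|J|\ge\eta M/20$ is realized.
\end{itemize}
If $\mu$ has finite support, then the probability that one of these fails is exponentially small in $n$.

\medskip
Indeed, $(i)$ and $(ii)$ follow from the law of large numbers for the independent blocks. The path $P_{M+1}$ almost surely has $o(n)$ edges, because $\ell(E,s_1E)$ is integrable. When $\mu$ has finite support, all the variables involved are bounded and Hoeffding's inequality applies. Property $(iii)$ follows from Lemma \ref{patterns} and the Borel--Cantelli lemma. This proves the claim.

It remains to show that $(i)$--$(iii)$ imply $(*)$ for large $n$ and any $c\le\frac1{2T}$. Let $\Phi_n^m=g_1\dots g_k$ with $k\le cmn$, so that $k\le mM$. We may assume $k\ge1$, by inserting a trivial factor if necessary. Apply Proposition \ref{diagram} to the relation
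$$(h_1\dots h_{M+1})^m=g_1\dots g_k,$$
for which $s=m(M+1)\le2mM$. We call the $s$ outer paths \emph{sides}. They form $m$ consecutive \emph{periods}, each consisting of a copy of $P_1,\dots,P_{M+1}$. Every regular side carries $r$ links, and every link without singular vertex has a partner. By Proposition \ref{diagram}$(b)$ and Lemma \ref{links}, two such partners share at most one edge, and every edge lies in at most two of them.

\medskip
\noindent\textbf{Step 1: Fewer than $\eta mM$ regular sides contain a link whose partner lies in a regular side.}

\medskip
Assume the contrary, and choose one such link in each of these sides. By Proposition \ref{diagram}$(a)$ and $(c)$ and the last assertion of Lemma \ref{links}, its partner lies in a different side.

Form a simple graph on the set of periods, by connecting two distinct periods if they contain joined sides. By Proposition \ref{diagram}$(d)$, this graph is outerplanar, so it has at most $2m$ edges. Including pairs of equal periods, at most $5m$ ordered pairs therefore occur as (period of a chosen link, period of its partner). One of them occurs at least $\eta M/5$ times. It yields a set $J_0\subseteq\{1,\dots,M\}$ with $|J_0|\ge\eta M/5$, and a map $\varphi:J_0\to\{1,\dots,M\}$ recording the index of the side that contains the partner. For $j\in J_0$, the path $P_{\varphi(j)}$ has at most $2aT$ edges by $(R1)$. The $j$-th block repeats it, by Proposition \ref{diagram}$(a)$.

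If the two periods are equal, then $\varphi$ has no fixed point, and its pairs do not cross by Proposition \ref{diagram}$(d)$. If they are distinct, the same property shows that $\varphi$ is nonincreasing. It then has at most one fixed point, which we remove from $J_0$. In both cases, the graph with edges $\{j,\varphi(j)\}$ has no loop and has at most one cycle in each component, so it is $3$-colourable. Let $J\subseteq J_0$ be a largest colour class. Then $\varphi(J)\cap J=\emptyset$, and $|J|\ge\frac13(\eta M/5-1)\ge\eta M/20$ for large $n$. This is a realized planar pattern, contradicting $(iii)$.

\medskip
\noindent\textbf{Step 2: All but $(132+7\eta r)mM$ links have their partner in the core of a factor.}

\medskip
We count the exceptions.
\begin{itemize}
\item At most $24(s+3k)\le120\,mM$ links contain a singular vertex.
\item At most $12k\le12\,mM$ partners contain one of the first three or last three edges of some $Q_{g_i}$. Every other partner in a path $Q_{g_i}$ lies in the core of $g_i$.
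\item By $(ii)$, the irregular sides have at most $\eta aTmM$ edges. Each link has at least $at$ edges, so at most $2\eta(T/t)mM\le6\eta r\,mM$ partners lie in irregular sides.
\item By Step 1, at most $\eta r\,mM$ partners lie in regular sides.
\end{itemize}

\noindent\textbf{Step 3: Lifting to the distance $d$.}

\medskip
By $(i)$ and Lemma \ref{links}, the total weight of all the links is at least $mM\big((1-\eta)(L-\eta)T-\Lambda\big)$. Each exception in Step 2 has weight at most $\Lambda$. Each remaining link is a translate of a subpath of the core of some $g_i$, and this translation carries its two gates to gates of the first and last edges of the partner. There are at most $rmM$ such links. By Lemma \ref{axis}, every factor that receives one of them is loxodromic, and
$$\sum_{i\,:\,g_i\text{ loxodromic}}\tau_d(g_i)\ \ge\ mM\Big((1-\eta)(L-\eta)T-(133+7\eta r)\Lambda-3rD_1\Big).$$
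Since $r\Lambda\le2(L+1)T$ and $r\le T/t$, inequality \eqref{choice} shows that the right-hand side is at least $(L-\frac\epsilon2)mMT$. As $MT\ge n-T$, this is at least $(L-\epsilon)mn$ for all large $n$, uniformly in $m$. This proves $(*)$. Decreasing $c$ if necessary gives the stated bound on the probability of failure.
\end{proof}

\section{Factorizations of random elements of $\Mod(S)$}\label{sec3}

We apply Theorem \ref{gen} with $X$ the curve graph of $S$, and with $d$ coming from the Teichm\"uller metric.

\subsection{Background on mapping class groups}

Masur and Minsky \cite{MM99} proved that the curve graph $\mathcal{C}(S)$ is hyperbolic, and that its loxodromic isometries in $\Mod(S)$ are exactly the pseudo-Anosov elements. They also proved that the systole map $\sigma:\mathcal{T}(S)\to\mathcal{C}(S)$, which is coarsely equivariant and coarsely Lipschitz, sends Teichm\"uller geodesics to uniform unparameterized quasigeodesics. Pseudo-Anosov elements are WPD \cite{BF02}.

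Let $f$ be pseudo-Anosov, and let $A$ be its axis in $\mathcal{T}(S)$. The group $E=E(f)$ acts on $A$ cocompactly. Fix $y_0\in A$, let $o:=\sigma(y_0)$, and let $d(x,y)$ be the Teichm\"uller distance from $xy_0$ to $yy_0$. Then $\tau_d(\Phi)=\log\lambda(\Phi)$ for every pseudo-Anosov element $\Phi$.

We use Minsky's contraction theorem \cite{Min96} in the following equivalent form; see \cite[Section 2]{ACT} for the equivalence. There is $b>0$ such that, whenever two points of $\mathcal{T}(S)$ have nearest points on $A$ at distance at least $b$ from each other, the geodesic joining them passes within distance $b$ of both nearest points.

\subsection{Pseudo-Anosov elements are contracting}

\begin{prop}\label{contr-mod}
The element $f$ is $d$-contracting.
\end{prop}

\begin{proof}
Let $x\in\Mod(S)$, let $p\in\pi_E(x)$, and let $z$ be a point of $A$ nearest to $xy_0$. We first show that $z$ is uniformly close to $py_0$.

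For $j$ large, the Teichm\"uller geodesics from $xy_0$ to $f^jy_0$ and to $f^{-j}y_0$ pass within distance $b$ of $z$. Their images under $\sigma$ are unparameterized quasigeodesics, and so is the image of $A$. Hence $\sigma(z)$ is uniformly close to all three sides of a geodesic triangle in $\mathcal{C}(S)$ with vertices $xo$, $f^jo$ and $f^{-j}o$. The same holds for $po$, which is a nearest point to $xo$ on the quasiconvex set $Eo$. By hyperbolicity, $\sigma(z)$ and $po$ are uniformly close. Since $E$ is cocompact on $A$ and quasi-isometrically embedded in $\mathcal{C}(S)$, so are $z$ and $py_0$.

Now let $y\in\Mod(S)$ and $q\in\pi_E(y)$, with $\dist(p,q)$ large. By the previous paragraph, the nearest points to $xy_0$ and $yy_0$ on $A$ are far apart, and the second one is uniformly close to $qy_0$. The Teichm\"uller geodesic from $xy_0$ to $yy_0$ thus passes uniformly close to $qy_0$. This is the inequality required in Definition \ref{contr}.
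\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorems \ref{main-rl} and \ref{main-mod}]
Let $f\in\Gamma_\mu$ be pseudo-Anosov. As $\mu$ is nonelementary, $\Gamma_\mu$ is not contained in $E(f)$. As $\sigma$ is coarsely Lipschitz, $\mu$ has finite first moment in $\mathcal{C}(S)$. By Proposition \ref{contr-mod}, Theorem \ref{gen} applies to $d$, and its conclusion is Theorem \ref{main-mod}.

Reducible and periodic elements are not loxodromic on $\mathcal{C}(S)$. The first assertion of Theorem \ref{main-rl} therefore follows from the finitely supported case of Theorem \ref{gen} and Remark \ref{rk-qual}. Since $\rl$ is subadditive, $\frac1n\rl(\Phi_n)$ converges almost surely to a constant by Kingman's theorem. This constant is at least $c$.
\end{proof}

\section{Factorizations of random elements of $\Out(F_N)$}\label{sec4}

We now take for $X$ the free factor graph $FF_N$, and for $d$ the Lipschitz distance.

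\subsection{Background on $\Out(F_N)$}

Bestvina and Feighn \cite{BF14} proved that $FF_N$ is hyperbolic, that its loxodromic isometries in $\Out(F_N)$ are exactly the fully irreducible elements, and that these are WPD. There is a coarsely equivariant, coarsely Lipschitz map from outer space $CV_N$ to $FF_N$.

Fix a tree $y_0$ of covolume one in outer space. We use the left action of $\Out(F_N)$, and write $\|w\|_T$ for the translation length of $w\in F_N$ in a tree $T$. The Lipschitz metric gives the invariant distance
$$d(x,y)=\log\max_{w\in F_N\smallsetminus\{1\}}\frac{\|w\|_{yy_0}}{\|w\|_{xy_0}},$$
where the maximum is attained in a finite set depending only on $x$ \cite{FM11}. For a fully irreducible element $\Phi$, we have $\tau_d(\Phi)=\log\lambda(\Phi^{-1})$.

The function $(T,w)\mapsto\|w\|_T$ extends to a continuous pairing $\langle T,\xi\rangle$ between trees in the closure of unprojectivized outer space and geodesic currents \cite{KL09}. It is homogeneous in both variables.

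Let $f$ be atoroidal and fully irreducible, with attracting and repelling trees $T_+,T_-\in\overline{CV_N}$. We need three facts.
\begin{itemize}
\item[$(F1)$] As $j\to+\infty$, the maps $f^{\pm j}$ converge to $T_\pm$, uniformly on compact subsets of $\overline{CV_N}\smallsetminus\{T_\mp\}$ \cite{LL03}.
\item[$(F2)$] The trees $T_\pm$ are arational. Hence, if $x_ny_0$ converges to $T_\pm$ in $\overline{CV_N}$, then $x_no$ converges to a fixed point of $f$ in $\partial FF_N$ \cite{BR15}.
\item[$(F3)$] If a nonzero current pairs to zero with $T_+$, then $T_+$ is the only point of $\overline{CV_N}$ with which it pairs to zero. The same holds for $T_-$ \cite[Theorem 1.3]{KL10}.
\end{itemize}

\subsection{Atoroidal fully irreducible elements are contracting}

The next statement is a variant of Algom-Kfir's contraction theorem \cite{AK11}. Since the Lipschitz metric is asymmetric, we give a direct proof of the inequality that we need.

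\begin{prop}\label{contr-out}
The element $f$ is $d$-contracting.
\end{prop}

\begin{proof}
Assume otherwise. After translating by elements of $E$, we find $x_n,y_n\in\Out(F_N)$ and $p_n\in\pi_E(x_n)$ such that $1\in\pi_E(y_n)$, $\dist(p_n,1)\ge n$, and
\begin{equation}\label{defect}
d(x_n,1)+d(1,y_n)-d(x_n,y_n)\ge n.
\end{equation}
By the triangle inequality, we also have $d(x_n,1)+d(1,x_n)\ge n$.

Let $E_0\ni1$ be a finite set with $E=\langle f\rangle E_0$. Let $\mathcal{K}$ be the closure in $\overline{CV_N}$ of the set of all $xy_0$ such that $\pi_E(x)$ meets $E_0$. The points $xo$ with this property cannot converge to an endpoint of $Eo$. By $(F2)$, the compact set $\mathcal{K}$ thus contains neither $T_+$ nor $T_-$. We have $y_ny_0\in\mathcal{K}$, and $x_ny_0\in f^{j_n}\mathcal{K}$ with $|j_n|\to\infty$. By $(F1)$, after passing to a subsequence, $x_ny_0$ converges projectively to one of the trees $T_\pm$.

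Choose $w_n\in F_N$ such that $\|w_n\|_{y_0}=e^{d(x_n,1)}\|w_n\|_{x_ny_0}$, and let $\xi_n$ be the current of $w_n$ divided by $\|w_n\|_{y_0}$. Rescale the trees by setting
$$R_n:=e^{-d(1,x_n)}\,x_ny_0,\qquad R'_n:=e^{-d(1,y_n)}\,y_ny_0 .$$
These normalizations allow us to pass to a subsequence along which $\xi_n$ converges to a nonzero current $\xi$, while $R_n$ and $R_n'$ converge to nontrivial trees $R$ and $R'$. Projectively, $R$ is one of the trees $T_\pm$, and $R'$ lies in $\mathcal{K}$. On the other hand, by \eqref{defect},
$$\langle R_n,\xi_n\rangle=e^{-d(1,x_n)-d(x_n,1)}\le e^{-n},\qquad\langle R'_n,\xi_n\rangle\le e^{d(x_n,y_n)-d(x_n,1)-d(1,y_n)}\le e^{-n}.$$
Hence $\xi$ pairs to zero with both $R$ and $R'$, contradicting $(F3)$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main-out}]
The measure $\mu$ has finite first moment in $FF_N$. As it is nonelementary, $\Gamma_\mu$ contains fully irreducible elements and is not contained in $E(f)$ for any of them. The first assertion follows from Theorem \ref{gen} and Remark \ref{rk-qual}. For the second one, choose $f\in\Gamma_\mu$ atoroidal and fully irreducible. By Proposition \ref{contr-out}, Theorem \ref{gen} applies to the Lipschitz distance $d$. We conclude because $\tau_d(g_i)=\log\lambda(g_i^{-1})$ for every fully irreducible factor $g_i$.
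\end{proof}

\end{document}
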